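\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\def\WFh{\operatorname{WF}_h}
\def\Psic{\Psi^{\comp}}
\def\HS{\mathrm{HS}}

\title[A short proof of the fractal Weyl bound]%
{A short proof of the fractal Weyl bound\\
for asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Datchev--Dyatlov upper bound on the number of
resonances of an even asymptotically hyperbolic manifold with hyperbolic trapped
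set, including the endpoint exponent for trapped sets of pure dimension.
The resonances are found among the zeros of the determinant of a finite matrix,
which represents the time-averaged propagator in a frame of wave packets. This
matrix is estimated entry by entry, with a weight defined by pseudo-orbits.
Exotic symbol classes, second microlocalization, and smooth escape functions
are not needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

Consider a convex cocompact hyperbolic manifold $\Gamma\backslash\mathbb H^n$,
$n\geq2$, and write $\delta_\Gamma$ for the dimension of the limit set of
$\Gamma$. Denote by $m_\Gamma(s)$ the multiplicity of $s$ as a zero of the
Selberg zeta function of~$\Gamma$. Extending the result of
Guillop\'e--Lin--Zworski~\cite{GLZ} on Schottky groups, Datchev and Dyatlov
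proved the following bound.

\begin{theo}[\cite{DD}]\label{t:zeta}
Fix $R>0$. As the real number $t$ tends to $\pm\infty$,
\[
\sum_{|s-it|<R}m_\Gamma(s)=\mathcal O(|t|^{\delta_\Gamma}).
\]
\end{theo}

They deduced it from a theorem in variable curvature, and the purpose of this
paper is to give a simpler proof of that theorem. Its setting is an $n$-dimensional
\emph{even asymptotically hyperbolic} manifold $(M,g)$. Thus $M$ is the interior
of a compact manifold $\overline M$, and in a product neighborhood of the boundary,
with boundary defining function $\tilde x$,
\begin{equation}\label{e:metric}
g=\frac{d\tilde x^2+g_1}{\tilde x^2},
\end{equation}
where $g_1$ is a family of metrics on $\partial\overline M$ which is smooth in
$\tilde x^2$; see~\cite[Definition~1.2]{Gu}. With $\Delta_g\geq0$ the Laplacian, put
\[
P=h^2\Delta_g-1,\qquad p(x,\xi)=|\xi|_g^2-1,\qquad \varphi^t=\exp(tH_p).
\]
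The resolvent $(\Delta_g-s(n-1-s))^{-1}:L^2_{\comp}\to L^2_{\loc}$ continues
meromorphically from $\Real s>\frac{n-1}2$ to $\mathbb C$, with poles of finite
rank~\cite{MM,Gu,Va2}. In the variable $E=h^2s(n-1-s)-1$, this continues
$(P-E)^{-1}$ from $\Imag E>0$ to a neighborhood of $0$. (Continuing from
$\Imag E<0$ gives the complex conjugate poles.) The poles are the
\emph{resonances}, and their multiplicities are
\[
m_h(E)=\rank\oint_E(P-E')^{-1}\,dE'.
\]

The \emph{trapped set} $K$ consists of the points of $S^*M=p^{-1}(0)$ whose
trajectories are bounded in both time directions. It is compact. The flow is
\emph{hyperbolic} on $K$ if there are a flow invariant splitting
$T_\kappa S^*M=\mathbb RH_p\oplus E^+_\kappa\oplus E^-_\kappa$, $\kappa\in K$,
and constants $C,\lambda>0$ such that
\begin{equation}\label{e:hyp}
|d\varphi^{\pm t}v|\leq Ce^{-\lambda t}|v|,\qquad v\in E^\mp_\kappa,\quad t\geq0.
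\end{equation}
The upper Minkowski dimension of $K$ is the infimum of the numbers $d_0$ for which
the $\varepsilon$-neighborhood of $K$ in $S^*M$ has volume
$\mathcal O(\varepsilon^{2n-1-d_0})$. One calls it \emph{pure} when this infimum is a
minimum.

\begin{theo}[Main theorem, \cite{DD}]\label{t:main}
Assume that $(M,g)$ is even asymptotically hyperbolic, that the flow is hyperbolic
on $K$, and that $K$ has upper Minkowski dimension $2\nu_0+1$. Take $\nu>\nu_0$, or
$\nu=\nu_0$ if the dimension is pure. Then for each $c_0>0$ there are $c_1,h_0>0$
such that
\[
\sum_{|E|<c_0h}m_h(E)\leq c_1h^{-\nu},\qquad 0<h\leq h_0.
\]
\end{theo}

For $M=\Gamma\backslash\mathbb H^n$ the trapped set has pure dimension
$2\delta_\Gamma+1$~\cite{Su}, and the nonreal zeros of the zeta function are
resonances, with the same multiplicities~\cite{BO,PP,BP}. Taking $h=|t|^{-1}$
in Theorem~\ref{t:main} therefore gives Theorem~\ref{t:zeta}.

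Bounds of this kind originate with Sj\"ostrand~\cite{Sj}. They were proved for
convex cocompact surfaces by Zworski~\cite{Zw1}, for smooth operators with
Euclidean ends and spectral windows of size $h$ by Sj\"ostrand--Zworski~\cite{SZ},
and for open quantum maps by Nonnenmacher--Sj\"ostrand--Zworski~\cite{NSZ}.
The proof in~\cite{DD} combines~\cite{SZ} with Vasy's treatment of
infinity~\cite{Va1,Va2}. It uses a regularized escape function and its extension to
infinity, a two-parameter exotic calculus, the Bony--Chemin theorem, localization
to distance $\mathcal O(h)$ from the energy surface, and a finite rank approximation
built from Fourier integral operators and harmonic oscillators. None of these
constructions, and no lemma of~\cite{DD} or~\cite{SZ}, is used below.

We know of no other proof of Theorem~\ref{t:main} in full generality.
Dyatlov~\cite{Dy2} uses propagation for logarithmic times to obtain, in constant
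curvature, the exponent $\delta_\Gamma+\varepsilon$ and smaller exponents in narrow
strips. For recent improvements of the latter type on surfaces see
Cunningham~\cite{Cu} and Soares~\cite{So}. Dyatlov--Galkowski~\cite{DG} treat
general trapping with Euclidean ends, with an exponent given by an escape rate.

Several ideas in our proof come from earlier work. The ratio~\eqref{e:weight} is
the exponential form of the escape function of~\cite{Sj,SZ}, and our parameter
$L^{-2}$ plays the part of $\tilde h$ in~\cite{SZ}. The use of a nonsmooth weight on
wave packet coefficients, together with pointwise bounds on the propagator, is
the method of Faure--Tsujii~\cite{FT} for Ruelle resonances; such pointwise bounds
go back to C\'ordoba--Fefferman~\cite{CF}. Treating infinity through Vasy's
nontrapping estimate, and applying Jensen's formula with a Hilbert--Schmidt bound,
follows~\cite{Dy2}. See also~\cite{DG}, the reduction to a matrix in
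Tao~\cite{Ta}, and a referee's suggestion to count by traces recorded
in~\cite[\S6]{DD}. Constructing Lyapunov functions from pseudo-orbits is an idea of
Conley~\cite{Co}, with quantitative versions in~\cite{FP,STY}, and
Lemma~\ref{l:shadow} is a form of Lipschitz shadowing~\cite{Pi}. The contribution
of this paper is to combine these ideas through the single function $D$
of~\eqref{e:D}, which bounds the matrix entries and also defines the weight.

\subsection*{Outline of the proof of Theorem~\ref{t:main}}

Put $E=hz$ and $U(t)=e^{-itP/h}$. A resonant state $u$ satisfies
$u=e^{itz}U(t)u$ microlocally. We average this identity over a fixed interval
$T\leq t\leq T+1$ and expand $u$ in wave packets of width $h^{1/2}$. Since $u$ is
outgoing, only packets centered in a fixed compact set matter. This gives an
equation $v=\mathcal M(z)v+\mathcal O(h^\infty)v$ for finitely many coefficients.

The entry of $\mathcal M$ joining the packets at $\rho'$ and $\rho$ decays rapidly
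in $h^{-1/2}D(\rho,\rho')$, where $D$ measures the failure of $\rho'$ to lie on
$S^*M$ and to flow to $\rho$. Every entry is moreover $\mathcal O(h^{1/2})$, because
a moving packet overlaps a fixed one only for a time $\mathcal O(h^{1/2})$. This
gain takes the place of second microlocalization.

We then conjugate $\mathcal M$ by a diagonal matrix, built from the least cost,
measured by~$D$, of trapping a point in the past or in the future. After
conjugation, the rows lying farther than $Ch^{1/2}$ from $K$ form a matrix of small
norm. There remain $\mathcal O(h^{-\nu-1/2})$ rows, each of squared length
$\mathcal O(h^{1/2})$. Their squared Hilbert--Schmidt norm is thus
$\mathcal O(h^{-\nu})$, and Jensen's formula finishes the proof.

Apart from the standard semiclassical calculus, we quote Egorov's theorem for
bounded times, the stable manifold theorem, and Vasy's resolvent estimate for an
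operator whose trapping has been removed by absorption.

\subsection*{Structure of the paper}

\begin{itemize}
\item In \S\ref{s:proof} we derive Theorem~\ref{t:main} from a dynamical statement,
Lemma~\ref{l:escape}, and the main lemma, Lemma~\ref{l:main}.
\item In \S\ref{s:prelim} we estimate the propagator between two wave packets.
\item In \S\ref{s:ah} we state Vasy's estimate and prove Lemma~\ref{l:escape}.
\item In \S\ref{s:mainlemma} we construct the matrix $\mathcal M$ and prove
Lemma~\ref{l:main}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We may assume that $M$ is connected. We also assume $K\neq\emptyset$, since
otherwise Lemma~\ref{l:vasy} with $Q=0$ shows that there is nothing to count.
Fix a Riemannian metric on $T^*M$, with distance $d$. Given $T\geq1$, define
\begin{equation}\label{e:D}
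D(\rho,\rho')=|p(\rho')|+\min_{T\leq t\leq T+1}d(\rho,\varphi^t\rho'),\qquad
\tau(z)=\max_{T\leq t\leq T+1}e^{-t\Imag z}.
\end{equation}
Hyperbolicity enters only through the following lemma, which asserts no
regularity of the functions $f_\pm$.

\begin{lemm}\label{l:escape}
There exists $T\geq1$ with the following property. On each compact set
$B\subset T^*M$ there are bounded functions $f_\pm\geq0$, and there is a constant
$C$, such that for all $\rho,\rho'\in B$,
\begin{gather}
\label{e:escape1}
f_+(\rho)\leq\tfrac12f_+(\rho')+D(\rho,\rho'),\qquad
f_-(\rho')\leq\tfrac12f_-(\rho)+D(\rho,\rho'),\\
\label{e:escape2}
d(\rho,K)\leq C\big(f_+(\rho)+f_-(\rho)\big).
\end{gather}
\end{lemm}

The next lemma holds for any trapped set.

\begin{lemm}[Main lemma]\label{l:main}
Fix $T\geq1$. There are a compact set $B\subset T^*M$ and constants $C,C_N$,
$N\in\mathbb N$, with the following property. For each disk $\Omega\subset\mathbb C$
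and for $h$ small enough depending on $\Omega$, there exist a finite family of points
$(\rho_\alpha)_{\alpha\in I}$ in $B$ and $I\times I$ matrices
$\mathcal M(z),\mathcal E(z)$, holomorphic in $z\in\Omega$, such that:
\begin{enumerate}
\item a ball of radius $sh^{1/2}$, $s\geq1$, contains $\rho_\alpha$ for at most
$Cs^{2n}$ indices $\alpha$;
\item $\|\mathcal E(z)\|=\mathcal O(h^\infty)$ uniformly in $\Omega$, and for all $N$,
\begin{equation}\label{e:entries}
|\mathcal M_{\alpha\beta}(z)|\leq C_N\tau(z)h^{1/2}(1+s_{\alpha\beta})^{-N},\qquad
s_{\alpha\beta}:=h^{-1/2}D(\rho_\alpha,\rho_\beta);
\end{equation}
\item $\det(1-\mathcal M(z)-\mathcal E(z))$ vanishes to order at least $m_h(hz_0)$
at each $z_0\in\Omega$.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Lemmas~\ref{l:escape}
and~\ref{l:main}]
Take $T$ from Lemma~\ref{l:escape}, then $B$ from Lemma~\ref{l:main}, and then
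$f_\pm$. The disk $\Omega$ and an integer $q\geq1$ will be chosen in Step~3,
independently of $h$.

\smallskip\noindent
\emph{Step 1: the weight.} Put
\begin{equation}\label{e:weight}
w=\frac{\varepsilon+f_+}{\varepsilon+f_-},\qquad
\varepsilon=Lh^{1/2},\qquad L=\max(2,\,4qC_{2q+2n+2}).
\end{equation}
Writing $D=D(\rho,\rho')$, we get from~\eqref{e:escape1}
\[
\varepsilon+2f_+(\rho)\leq\Big(1+\frac{2D}\varepsilon\Big)\big(\varepsilon+f_+(\rho')\big),\qquad
\varepsilon+f_-(\rho')\leq\Big(1+\frac{2D}\varepsilon\Big)\big(\varepsilon+\tfrac12f_-(\rho)\big).
\]
Consequently
\begin{equation}\label{e:ratio}
\frac{w(\rho)}{w(\rho')}\leq\Big(1+\frac{2D}\varepsilon\Big)^2\theta(\rho),\qquad
\theta:=\frac{\varepsilon+f_+}{\varepsilon+2f_+}\cdot
\frac{\varepsilon+\frac12f_-}{\varepsilon+f_-}.
\end{equation}
We have $\theta\leq1$ everywhere, and $\theta\leq3/4$ where
$\max(f_+,f_-)\geq\varepsilon$.

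Let $\mathcal W$ be the diagonal matrix with entries $w(\rho_\alpha)^q$, and put
$\widetilde{\mathcal M}=\mathcal W\mathcal M\mathcal W^{-1}$. We claim that
\begin{equation}\label{e:weighted}
|\widetilde{\mathcal M}_{\alpha\beta}(z)|\leq
C'\tau(z)\,\theta(\rho_\alpha)^q\,h^{1/2}(1+s_{\alpha\beta})^{-2n-1},
\end{equation}
where $C'=\max(1,3C_{2n+1})$ does not depend on $q$. Indeed, with
$s=s_{\alpha\beta}$, the bound~\eqref{e:ratio} shows that conjugation multiplies the
size of an entry by at most $\theta(\rho_\alpha)^q(1+2s/L)^{2q}$. If $s\leq L/(4q)$,
then $(1+2s/L)^{2q}\leq3$, and we use~\eqref{e:entries} with $N=2n+1$. If
$s>L/(4q)$, we use it with $N=2q+2n+2$, noting that $(1+2s/L)^{2q}\leq(1+s)^{2q}$
and $C_N\leq s$.

\smallskip\noindent
\emph{Step 2: norm estimates.} Fix one of the indices $\alpha,\beta$ and let $s\geq1$.
If $s_{\alpha\beta}\leq s$, then the point with the other index lies within
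$Csh^{1/2}$ of a fixed trajectory segment of bounded length. This neighborhood is
covered by $Ch^{-1/2}$ balls of radius $Csh^{1/2}$, so by Lemma~\ref{l:main}(1) there
are at most $Ch^{-1/2}s^{2n}$ such indices. Summing over dyadic values of $s$, we see
that all row and column sums of the matrix $h^{1/2}(1+s_{\alpha\beta})^{-2n-1}$ are
bounded uniformly in $h$.

Let $\Pi$ be the coordinate projection onto the indices $\alpha$ for which
$f_+(\rho_\alpha)$ and $f_-(\rho_\alpha)$ are both less than $\varepsilon$.
By~\eqref{e:weighted} and Schur's test,
\begin{equation}\label{e:schur}
\|\widetilde{\mathcal M}(z)\|\leq C_*\tau(z),\qquad
\|(1-\Pi)\widetilde{\mathcal M}(z)\|\leq C_*(3/4)^q\tau(z),
\end{equation}
with $C_*$ independent of $q$ and $\Omega$.

By the assumption on $\nu$ and a comparison of volumes, a maximal
$h^{1/2}$-separated subset of $K$ has $\mathcal O(h^{-\nu-1/2})$ points.
By~\eqref{e:escape2}, each $\rho_\alpha$ retained by $\Pi$ is within $CLh^{1/2}$ of
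one of them. Hence $\rank\Pi\leq CL^{2n}h^{-\nu-1/2}$. In each row of
$\widetilde{\mathcal M}$, the absolute values of the entries are at most
$C'\tau(z)h^{1/2}$ and have sum at most $C\tau(z)$. Therefore
\begin{equation}\label{e:hs}
\|\Pi\widetilde{\mathcal M}(z)\|_{\HS}^2\leq C\tau(z)^2h^{1/2}\rank\Pi
\leq CL^{2n}\tau(z)^2h^{-\nu}.
\end{equation}

\smallskip\noindent
\emph{Step 3: Jensen's formula.} Choose $\gamma>0$ with $C_*e^{-\gamma}\leq1/4$, and put
\[
\Omega=\{|z-i\gamma|<\gamma+c_0+1\}.
\]
On $\Omega$ we have $\tau\leq\tau_0:=e^{(T+1)(c_0+1)}$, and
$\tau(i\gamma)\leq e^{-\gamma}$. Choose $q$ with $C_*(3/4)^q\tau_0\leq1/4$. Since
$\|\mathcal W^{\pm1}\|=\mathcal O(h^{-q/2})$, for small $h$ the matrix
\[
S=(1-\Pi)\widetilde{\mathcal M}+\mathcal W\mathcal E\mathcal W^{-1}
\]
has norm at most $1/2$ on $\Omega$. With
$\mathcal A=(1-S)^{-1}\Pi\widetilde{\mathcal M}$ we have
\[
\mathcal W(1-\mathcal M-\mathcal E)\mathcal W^{-1}=(1-S)(1-\mathcal A).
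\]
By Lemma~\ref{l:main}(3), the holomorphic function
\[
F(z)=\det(1-\mathcal A(z))\,e^{\tr\mathcal A(z)}=\prod_j(1-\mu_j)e^{\mu_j}
\]
vanishes to order at least $m_h(hz)$ at each $z\in\Omega$. Here $\mu_j$ are the
eigenvalues of $\mathcal A(z)$, and by~\eqref{e:hs},
\[
\sum_j|\mu_j|^2\leq\|\mathcal A(z)\|_{\HS}^2\leq Ch^{-\nu}.
\]
The inequality $|(1-\mu)e^\mu|\leq e^{|\mu|^2/2}$, valid for all $\mu\in\mathbb C$,
gives $\log|F|\leq Ch^{-\nu}$ on $\Omega$. By~\eqref{e:schur},
$\|\mathcal A(i\gamma)\|\leq1/2$. Since $|(1-\mu)e^\mu|\geq e^{-|\mu|^2}$ for
$|\mu|\leq1/2$, we get $\log|F(i\gamma)|\geq-Ch^{-\nu}$. Jensen's formula now shows that
$F$ has $\mathcal O(h^{-\nu})$ zeros in the disk $\{|z-i\gamma|<\gamma+c_0\}$, and this
disk contains $\{|z|<c_0\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semiclassical preliminaries}\label{s:prelim}

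\subsection{Notation and Egorov's theorem}

We use the standard calculus of~\cite{Zw2} and~\cite[Appendix~E]{DZ}. The class
$\Psic$ consists of the semiclassical pseudodifferential operators $A$ on $M$ with
compactly supported Schwartz kernel and with wavefront set $\WFh(A)$ compact in
$T^*M$. The principal symbol is denoted by $\sigma(A)$. An operator is
\emph{residual} if its kernel is supported in a fixed compact set and is
$\mathcal O(h^\infty)$ in $C^\infty$. Norms without subscripts are $L^2$ norms or the
corresponding operator norms.

Since $M$ is complete, $U(t)=e^{-itP/h}$ is a unitary group. Egorov's
theorem~\cite[Theorems~11.1 and~15.2]{Zw2} states that for $A\in\Psic$ and $t$ in a
bounded interval,
\begin{equation}\label{e:egorov}
\begin{gathered}
U(-t)AU(t)=A_t+\mathcal O(h^\infty)_{L^2\to L^2},\\
\sigma(A_t)=\sigma(A)\circ\varphi^t,\qquad \WFh(A_t)\subset\varphi^{-t}(\WFh(A)),
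\end{gathered}
\end{equation}
with $A_t$ in a bounded subset of $\Psic$. Noncompactness of $M$ plays no role here:
the equation $\partial_tA_t=\frac ih[P,A_t]$ is solved modulo residual operators
inside a compact set, and the remainder is estimated by unitarity.

\subsection{Wave packets}

A \emph{packet at} $\rho=(x,\xi)$ is a function given in a coordinate chart by
\begin{equation}\label{e:packet}
e(y)=h^{-n/4}e^{i(y-x)\cdot\xi/h}\,b\big(h^{-1/2}(y-x)\big).
\end{equation}
It is understood that the chart is one of finitely many, that $x$ stays in a compact
subset of the chart, and that the \emph{profile} $b$ stays in a bounded subset of
$C_0^\infty(\mathbb R^n)$. Estimates on packets are uniform under these conditions.

\begin{lemm}\label{l:packet}
Let $e$ be a packet at $\rho=(x,\xi)$ and let $A\in\Psic$.
\begin{enumerate}
\item If $\rho$ stays in a compact set, then $h^{-1/2}(P-p(\rho))e$ is a packet at
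$\rho$, and
\[
\|(A-\sigma(A)(\rho))^Ne\|=\mathcal O(h^{N/2})
\]
for all $N$, uniformly for $A$ in a bounded subset of $\Psic$.
\item If $\rho$ stays outside a fixed neighborhood of $\WFh(A)$, then
$Ae=\mathcal O(h^\infty\langle\xi\rangle^{-\infty})$ in $C^\infty$.
\item If $\rho$ stays in a compact set near which $A=1$ microlocally, then
$\|(1-A)e\|=\mathcal O(h^\infty)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $Y=h^{-1/2}(y-x)$. The operators $y$ and $hD_y$ act on the profile as
$x+h^{1/2}Y$ and $\xi+h^{1/2}D_Y$. This gives the statement about $P$.

Residual operators map $e$ to $\mathcal O(h^\infty\langle\xi\rangle^{-\infty})$, by
integration by parts. By pseudolocality we may therefore work in the chart and
replace $A$ by $\Op_h(a)$, with $a$ bounded in $C_0^\infty(\mathbb R^{2n})$. In case~(2)
we can take $a$ supported at a fixed positive distance from $\rho$, and in case~(3)
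equal to $1$ within a fixed distance of $\rho$. The operator $\Op_h(a)$ acts on the
profile as $a_\rho(Y,D_Y)$, where
\[
a_\rho(Y,\Xi)=a(x+h^{1/2}Y,\xi+h^{1/2}\Xi).
\]
If each derivative of a symbol $c$ is uniformly $\mathcal O(\langle(Y,\Xi)\rangle^k)$,
then $c(Y,D_Y)$ maps bounded subsets of Schwartz space to bounded
subsets~\cite[Theorem~4.16]{Zw2}. For~(1), apply this $N$ times to
$c=h^{-1/2}(a_\rho-\sigma(A)(\rho))$, with $k=1$. For~(2), apply it to
$c=(h^{-1/2}\langle\xi\rangle)^ka_\rho$ with $k$ arbitrary, which is allowed because
$|(Y,\Xi)|\geq h^{-1/2}\langle\xi\rangle/C$ on the support of $a_\rho$. For~(3), use
$c=h^{-k/2}(1-a_\rho)$ in the same way.
\end{proof}

The next estimate will give~\eqref{e:entries}.

\begin{lemm}\label{l:overlap}
Let $e,e'$ be packets at points $\rho,\rho'$ of a fixed compact subset of
$T^*M\setminus0$, and fix $\psi\in C_0^\infty((T,T+1))$. Then for $|z|\leq h^{-1/2}$ and
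all $N$,
\[
\bigg|\int\psi(t)e^{itz}\langle U(t)e',e\rangle\,dt\bigg|
\leq C_N\tau(z)h^{1/2}\big(1+h^{-1/2}D(\rho,\rho')\big)^{-N}.
\]
\end{lemm}

\begin{proof}
Let $A\in\Psic$ be self-adjoint with principal symbol $a$, and put $c=a(\rho)$,
$c'=a(\varphi^t\rho')$. By~\eqref{e:egorov} and Lemma~\ref{l:packet}(1),
\[
\|(c-A)^ke\|=\mathcal O(h^{k/2}),\qquad \|(A-c')^kU(t)e'\|=\mathcal O(h^{k/2}).
\]
The binomial formula then gives
\[
(c-c')^N\langle U(t)e',e\rangle
=\sum_{k=0}^N\binom Nk\big\langle(A-c')^kU(t)e',(c-A)^{N-k}e\big\rangle
=\mathcal O(h^{N/2}).
\]
Let $a$ run over finitely many functions in $C_0^\infty(T^*M;\mathbb R)$ which together
embed a neighborhood of the relevant compact set into Euclidean space. We obtain
\begin{equation}\label{e:fixedtime}
|\langle U(t)e',e\rangle|\leq C_N\big(1+h^{-1/2}d(\rho,\varphi^t\rho')\big)^{-N},
\qquad T\leq t\leq T+1.
\end{equation}

Since $H_p$ does not vanish on $T^*M\setminus0$, we can split $[T,T+1]$ into a bounded
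number of intervals on each of which
$d(\varphi^t\rho',\varphi^{t'}\rho')\geq|t-t'|/C$. If $t'$ minimizes
$d(\rho,\varphi^{t'}\rho')$ on one of these intervals, then
$d(\rho,\varphi^t\rho')\geq|t-t'|/(2C)$ on that interval. Hence
\[
\int_T^{T+1}\big(1+h^{-1/2}d(\rho,\varphi^t\rho')\big)^{-2}\,dt\leq Ch^{1/2}.
\]
Denote the integral in the statement by $\mathcal I(\psi,e')$.
Using~\eqref{e:fixedtime} with $N+2$ in place of $N$, we get
\begin{equation}\label{e:averaged}
|\mathcal I(\psi,e')|\leq C_N\tau(z)h^{1/2}
\Big(1+h^{-1/2}\min_{T\leq t\leq T+1}d(\rho,\varphi^t\rho')\Big)^{-N}.
\end{equation}

It remains to gain decay in $p(\rho')$. By Lemma~\ref{l:packet}(1) and the bound on $z$,
the function $e''=h^{-1/2}(p(\rho')-P+hz)e'$ is a packet at $\rho'$. Since
$e^{itz}U(t)(P-hz)=ih\partial_t(e^{itz}U(t))$, integration by parts gives
\[
h^{-1/2}p(\rho')\,\mathcal I(\psi,e')=\mathcal I(\psi,e'')-ih^{1/2}\mathcal I(\psi',e').
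\]
By induction, the bound~\eqref{e:averaged} still holds, with a new constant, after its
left side is multiplied by any power of $h^{-1/2}|p(\rho')|$. The lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotically hyperbolic manifolds}\label{s:ah}

\subsection{Convexity and Vasy's estimate}\label{s:vasy}

Let $r\in C^\infty(M)$ be equal to $1/\tilde x$ near infinity, and let dots denote
derivatives along the flow on $T^*M\setminus0$. By~\eqref{e:metric},
$p+1=\tilde x^2(\tilde\xi^2+|\tilde\eta|_{g_1}^2)$ near infinity, with
$\tilde\xi,\tilde\eta$ the normal and tangential momenta. Where $\dot{\tilde x}=0$, this
gives
\[
\ddot{\tilde x}=-4\tilde x^3|\tilde\eta|^2_{g_1}\big(1+\mathcal O(\tilde x)\big);
\]
compare~\cite[\S4.2]{DV}. So there is $r_0$ such that $r\geq r_0$ and $\dot r=0$ imply
$\ddot r>0$. It follows that $K\subset\{r<r_0\}$, and that
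\begin{equation}\label{e:convex}
\text{if $r\geq r_0$ and $\dot r\geq0$ at some time, then $\dot r>0$ at all later times.}
\end{equation}
Define
\begin{equation}\label{e:sets}
B=\{|p|\leq\tfrac12,\ r\leq r_0+1\},\qquad
\Lambda=\{|p|\leq\tfrac14\}\cap\big(\{r\leq r_0\}\cup\{\dot r\geq0\}\big).
\end{equation}
Then $B$ is compact, $\Lambda$ is closed, and both are neighborhoods of $K$. With
$B^\circ$ the interior of $B$, we have
\begin{equation}\label{e:noreturn}
\varphi^t(\Lambda)\subset\Lambda,\qquad \Lambda\cap\varphi^{-t}(B)\subset B^\circ,\qquad t>0.
\end{equation}
Indeed, by~\eqref{e:convex} with time reversed, a trajectory with $r>r_0$ and $\dot r<0$
satisfied these inequalities at all earlier times. This gives the first inclusion.
For the second, a point of $\Lambda\setminus B^\circ$ has $r\geq r_0+1$ and
$\dot r\geq0$, so by~\eqref{e:convex} it is outside $B$ at all positive times.

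Write $R(z)$ for the continuation of $(P-hz)^{-1}$. We quote the following result about
the problem obtained by absorbing the trapped set.

\begin{lemm}[Vasy]\label{l:vasy}
Fix a disk $\Omega\subset\mathbb C$ and a compact set $M_0\subset M$, and suppose that the
operators and cutoffs below are supported in $M_0$. Let $Q\in\Psic$ satisfy
$\sigma(Q)\geq0$, with $\sigma(Q)>0$ on $K$. For $h$ small enough there is a holomorphic
family $R_Q(z):C_0^\infty(M)\to H^1_{\loc}(M)$, $z\in\Omega$, such that, uniformly in $z$:
\begin{enumerate}
\item $R(z)=R_Q(z)-iR_Q(z)QR(z)$ away from the poles of $R$;
\item $\|\chi R_Q(z)A'\|_{L^2\to H^1_h}=\mathcal O(h^{-1})$ for $\chi\in C_0^\infty(M)$ and
$A'\in\Psic$;
\item $\|AR_Q(z)A'\|=\mathcal O(h^\infty)$ if $A,A'\in\Psic$,
$\WFh(Q)\cup\WFh(A')\subset\Lambda$, and $\WFh(A)\cap\Lambda=\emptyset$.
\end{enumerate}
\end{lemm}

These are the nontrapping estimate and the semiclassically outgoing property
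of~\cite[Theorems~4.8 and~4.9]{Va2}. The version with an absorbing operator $Q$
inside $M$ is~\cite[Theorems~5.34 and~5.35]{DZ}; see also~\cite[\S2]{Dy2}.

To match the notation, recall that Vasy extends $\psi_2(P-hz)\psi_1$ to a holomorphic
Fredholm family $\mathcal P(z)$ on a larger manifold, in such a way that
$R(z)=\psi_1\mathcal P(z)^{-1}\psi_2$ on $C_0^\infty(M)$. The functions $\psi_1,\psi_2$ are
nonvanishing and can be taken equal to $1$ near $M_0$; see~\cite[\S4.2]{DyZa}. His
spectral parameter is $(1+hz-h^2(n-1)^2/4)^{1/2}=1+\mathcal O(h)$. The first cited theorem
says that $\mathcal P(z)-iQ$ has an inverse of norm $\mathcal O(h^{-1})$ from
$H_h^{s-1}$ to $H_h^s$, for $s$ large depending on $\Omega$. With
$R_Q=\psi_1(\mathcal P-iQ)^{-1}\psi_2$ this gives~(2), and~(1) is the resolvent identity.
The second cited theorem gives $AR_QA'=\mathcal O(h^\infty)$ whenever the backward
trajectories from $\WFh(A)\cap S^*M$ avoid $\WFh(Q)\cup\WFh(A')$, the part of $\WFh(A)$
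off $S^*M$ being handled by ellipticity. In~(3) this condition holds because $\Lambda$ is
forward invariant.

\subsection{Escape functions}\label{s:escape}

For $\kappa\in K$ put $F^\pm_\kappa=E^\pm_\kappa\oplus\mathbb RH_p$. The hyperbolic
splitting is continuous, and we use three consequences of~\eqref{e:hyp}.
\begin{enumerate}
\item[(a)] Through each $\kappa\in K$ pass embedded disks $W^\pm(\kappa)\subset S^*M$,
tangent at $\kappa$ to $F^\pm_\kappa$ and depending continuously on $\kappa$ in the $C^1$
topology. Trajectories starting on $W^\pm(\kappa)$ are bounded as $t\to\mp\infty$.
\item[(b)] $F^+_\kappa+F^-_\kappa=T_\kappa S^*M$.
\item[(c)] $\dist(v,F^\mp_\kappa)\leq Ce^{-\lambda t}|d\varphi^{\pm t}v|$ for
$v\in T_\kappa S^*M$ and $t\geq0$.
\end{enumerate}
Statement~(a) is the stable manifold theorem (\cite[Theorem~17.4.3]{KH}; see
also~\cite[Theorem~5]{Dy1}), with the local unstable and stable manifolds flowed out for a
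short time. For~(c), note that the $E^\pm$ component of $v$ is the image under
$d\varphi^{\mp t}$ of the $E^\pm$ component of $d\varphi^{\pm t}v$.

By~(b), (c), and compactness of $K$, we can fix $T\geq1$ so large that the following holds
for all $\kappa\in K$, $v_\pm\in T_\kappa S^*M$, and $t_\pm\geq T$:
\begin{equation}\label{e:linear}
\begin{gathered}
\text{if $|d\varphi^{t_+}v_+|\leq2$ and $|d\varphi^{-t_-}v_-|\leq2$, then}\\
\text{$(v_++F^-_\kappa)\cap(v_-+F^+_\kappa)$ contains a vector $v$ with $|v|\leq\tfrac12$.}
\end{gathered}
\end{equation}
Explicitly, $v$ is the sum of the $E^+$ component of $v_+$ and the $E^-$ component of
$v_-$. We use this $T$ in~\eqref{e:D}.

\begin{lemm}\label{l:shadow}
For each compact $B\subset T^*M$ there is $C$ such that every sequence
$(\rho_k)_{k\in\mathbb Z}$ in $B$ satisfies
\[
d(\rho_0,K)\leq C\sup_{k\in\mathbb Z}2^{-|k|}D(\rho_{k+1},\rho_k).
\]
\end{lemm}

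\begin{proof}
Suppose that for each $j\in\mathbb N$ some sequence violates the inequality with $C=j$.
We suppress $j$ in the notation, and take limits as $j\to\infty$ along subsequences.
Choose an index $l$ maximizing $2^{-|l|}d(\rho_l,K)$, put $\delta=d(\rho_l,K)>0$, and shift
the sequence so that this index becomes $0$. Since $|l+k|-|l|\leq|k|$, the shifted
sequence satisfies
\begin{equation}\label{e:recentered}
d(\rho_0,K)=\delta,\qquad d(\rho_k,K)\leq2^{|k|}\delta,\qquad
D(\rho_{k+1},\rho_k)\leq2^{|k|}\delta/j.
\end{equation}
By a diagonal argument we may assume that each $\rho_k$ converges. As $\delta$ is bounded,
$D$ vanishes on consecutive limit points. These points of $B$ thus lie on a single
trajectory in $S^*M$, at time intervals between $T$ and $T+1$. This trajectory is bounded,
so $\rho_0$ converges to a point $\kappa\in K$, and $\delta\to0$.

By~\eqref{e:recentered}, $p(\rho_0)=o(\delta)$, so there is $\rho\in S^*M$ with
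$d(\rho,\rho_0)=o(\delta)$. There are also times $t_\pm\in[T,T+1]$ with
$d(\varphi^{\pm t_\pm}\rho,\rho_{\pm1})=o(\delta)$. Since $d(\rho_{\pm1},K)\leq2\delta$ and
$K$ is invariant, we can find $\kappa_\pm\in K$ with
\[
d(\varphi^{\pm t_\pm}\rho,\varphi^{\pm t_\pm}\kappa_\pm)\leq2\delta+o(\delta).
\]
In particular $d(\rho,\kappa_\pm)=\mathcal O(\delta)$. Take coordinates on $S^*M$ near
$\kappa$. We may assume that $t_\pm$ converge and that
$(\kappa_\pm-\rho)/\delta\to v_\pm\in T_\kappa S^*M$. Then $v_\pm$ and the limiting times
satisfy the hypothesis of~\eqref{e:linear}. Let $v$ be the vector given there.

By~(a), the rescaled disks $(W^\mp(\kappa_\pm)-\rho)/\delta$ converge locally in $C^1$ to the
affine spaces $v_\pm+F^\mp_\kappa$. These meet at $v$, transversally by~(b). The implicit
function theorem therefore gives points
\[
\kappa'\in W^-(\kappa_+)\cap W^+(\kappa_-),\qquad(\kappa'-\rho)/\delta\to v.
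\]
The trajectory of $\kappa'$ is bounded in both directions, so $\kappa'\in K$. Hence
$\delta=d(\rho_0,K)\leq\delta/2+o(\delta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:escape}]
For $\rho\in B$ define
\[
f_+(\rho)=\inf\sum_{k\geq0}2^{-k}D(\rho_{-k},\rho_{-k-1}),\qquad
f_-(\rho)=\inf\sum_{k\geq0}2^{-k}D(\rho_{k+1},\rho_k),
\]
where the infima are over sequences in $B$ with $\rho_0=\rho$. Both functions are bounded
by $2\max_{B\times B}D$. Restricting the infimum for $f_+(\rho)$ to sequences with
$\rho_{-1}=\rho'$ gives the first inequality in~\eqref{e:escape1}. Restricting the infimum
for $f_-(\rho')$ to sequences with $\rho_1=\rho$ gives the second.
For~\eqref{e:escape2}, join nearly minimizing sequences for $f_+(\rho)$ and $f_-(\rho)$ at
$\rho_0=\rho$, and apply Lemma~\ref{l:shadow}.
\end{proof}

\noindent\textbf{Remark.}
Only (a)--(c) were used. These also hold for the normally hyperbolic trapped sets
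of~\cite{WZ}, with $W^\pm(\kappa)$ pieces of the outgoing and incoming tails and
$F^\pm_\kappa$ their tangent spaces. So the proof covers that case too, as does the one
in~\cite{DD}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main lemma}\label{s:mainlemma}

Take $B$ and $\Lambda$ from~\eqref{e:sets}, and define the compact sets
\[
B_0=\bigcup_{0\leq t\leq T+1}\varphi^{-t}(B),\qquad
B_T=\bigcup_{T\leq t\leq T+1}\varphi^{-t}(B).
\]

\subsection{The frame and the matrix \texorpdfstring{$\mathcal M$}{M}}

Choose finitely many charts in which the Riemannian volume is Lebesgue measure, and real
cutoffs $\chi_j$ compactly supported in them, such that $\chi:=\sum_j\chi_j^2$ equals $1$ near
the projection of $B_0$ to $M$. Fix a real function $b_0\in C_0^\infty((-1,1)^n)$ with
$\sum_{k\in\mathbb Z^n}b_0(Y-k)^2=1$. For $\alpha=(j,x,\xi)$ with
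$x,\xi\in h^{1/2}\mathbb Z^n$, define in the $j$th chart
\[
e_\alpha(y)=(2\pi)^{-n/2}h^{-n/4}e^{i(y-x)\cdot\xi/h}\,\chi_j(y)\,b_0\big(h^{-1/2}(y-x)\big).
\]
We discard the indices for which $e_\alpha=0$. For small $h$, each remaining $e_\alpha$ is a
packet at the point $\rho_\alpha\in T^*M$ with coordinates $(x,\xi)$. Expanding in Fourier
series on the cubes $x+h^{1/2}(-\pi,\pi)^n$ and summing over $j$ and $x$, we get
\begin{equation}\label{e:frame}
\chi u=\sum_\alpha\langle u,e_\alpha\rangle e_\alpha,\qquad u\in L^2_{\loc}(M).
\end{equation}
Put
\[
I=\{\alpha\mid\rho_\alpha\in B\},\qquad
G:L^2_{\loc}(M)\to\mathbb C^I,\quad Gu=(\langle u,e_\alpha\rangle)_{\alpha\in I}.
\]
Then $|I|=\mathcal O(h^{-n})$, $G\chi=G$, and $G$ is bounded on $L^2$ uniformly in $h$. Part~(1)
of Lemma~\ref{l:main} holds because in each chart the points $\rho_\alpha$ lie on the lattice
$h^{1/2}\mathbb Z^{2n}$.

Fix $\psi\in C_0^\infty((T,T+1))$ with $\int\psi=1$, and define
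\[
\mathcal M(z)=\int\psi(t)e^{itz}GU(t)G^*\,dt,\qquad
\mathcal M_{\alpha\beta}(z)=\int\psi(t)e^{itz}\langle U(t)e_\beta,e_\alpha\rangle\,dt.
\]
Lemma~\ref{l:overlap} gives~\eqref{e:entries}, with constants independent of $\Omega$, as soon
as $\Omega\subset\{|z|\leq h^{-1/2}\}$.

We will also use that, for $A\in\Psic$ and uniformly for $t$ in a compact interval,
\begin{equation}\label{e:propagate}
A=1\text{ microlocally near }\varphi^{-t}(B)\quad\Longrightarrow\quad
\|GU(t)(1-A)\|=\mathcal O(h^\infty).
\end{equation}
To see this, take $A_0\in\Psic$ equal to $1$ microlocally near $B$, with wavefront set in a
small enough neighborhood of $B$. Then $G=GA_0+\mathcal O(h^\infty)$ by Lemma~\ref{l:packet}(3),
and $A_0U(t)(1-A)=\mathcal O(h^\infty)$ by~\eqref{e:egorov}.

\subsection{The equation for the coefficients}

Choose $Q_0\in\Psic$, supported where $\chi=1$, such that
\[
\sigma(Q_0)\geq0,\qquad\sigma(Q_0)>0\text{ on }K,\qquad\WFh(Q_0)\subset\Lambda\cap B^\circ.
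\]
Put $Q=Q_0G^*G$. By~\eqref{e:frame} and Lemma~\ref{l:packet}(2), the operator
\[
Q_0-Q=\sum_{\alpha\notin I}\langle\,\cdot\,,e_\alpha\rangle Q_0e_\alpha
\]
is residual. So $Q\in\Psic$ has the same principal symbol and wavefront set as $Q_0$. We apply
Lemma~\ref{l:vasy} to $Q$, with $M_0$ large enough to contain the supports of all cutoffs and
pseudodifferential operators in this section, and define
\[
J(z)=-iR_Q(z)Q_0G^*:\mathbb C^I\to H^1_{\loc}(M).
\]

Let $u_0\in C_0^\infty(M)$, and consider the meromorphic functions $u(z)=R(z)u_0$ and
$v(z)=Gu(z)$. We write $\equiv$ for equality modulo functions holomorphic in $\Omega$.
Lemma~\ref{l:vasy}(1) says that
\begin{equation}\label{e:recover}
u(z)=R_Q(z)u_0+J(z)v(z)\equiv J(z)v(z).
\end{equation}
Since $(P-hz)\chi u=\chi u_0+[P,\chi]u$, Duhamel's formula gives
\[
\chi u=e^{itz}U(t)\chi u+\frac ih\int_0^te^{isz}U(s)\big(\chi u_0+[P,\chi]u\big)\,ds.
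\]
Apply $G$ to both sides. On the right, write $\chi u=G^*v+(\chi-G^*G)u$ and
use~\eqref{e:recover}. After integrating against $\psi(t)$ we obtain
\begin{equation}\label{e:equation}
\big(1-\mathcal M(z)-\mathcal E(z)\big)v(z)\equiv0,
\end{equation}
where the holomorphic matrix $\mathcal E$, which does not depend on $u_0$, is
\[
\mathcal E(z)=\int\psi(t)\bigg(e^{itz}GU(t)(\chi-G^*G)J(z)
+\frac ih\int_0^te^{isz}GU(s)[P,\chi]J(z)\,ds\bigg)dt.
\]

\subsection{Proof of Lemma~\ref{l:main}(2)}

It remains to show that $\|\mathcal E(z)\|=\mathcal O(h^\infty)$. By Lemma~\ref{l:vasy}(2), the
operators $[P,\chi]J$ and $(\chi-G^*G)J$ have norm $\mathcal O(h^{-1})$ from $\mathbb C^I$ to $L^2$.

For the second term in $\mathcal E$, take $A\in\Psic$ equal to $1$ microlocally near $B_0$ and
supported in the interior of $\{\chi=1\}$. Then $A[P,\chi]=0$, so~\eqref{e:propagate} gives
$GU(s)[P,\chi]J=\mathcal O(h^\infty)$ for $0\leq s\leq T+1$.

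For the first term, \eqref{e:noreturn} shows that $B_T$ does not meet the closed set
$\Lambda\setminus B^\circ$. Let $V$ be a compact neighborhood of $B_T$ with the same property.
Now take $A\in\Psic$ equal to $1$ microlocally near $B_T$, with $\WFh(A)\subset V^\circ$.
By~\eqref{e:propagate} and~\eqref{e:frame}, it suffices to show that for unit vectors
$v\in\mathbb C^I$,
\[
A(\chi-G^*G)Jv=\sum_{\beta\notin I}\langle Jv,e_\beta\rangle Ae_\beta=\mathcal O(h^\infty)_{L^2}.
\]
The terms with $\rho_\beta\notin V$ contribute $\mathcal O(h^\infty)$ by
Lemma~\ref{l:packet}(2). In each of the $\mathcal O(h^{-n})$ other terms, $\rho_\beta$ lies in
the compact set $V\setminus B^\circ$, which is disjoint from $\Lambda$. Choose a self-adjoint
$A_1\in\Psic$ equal to $1$ microlocally near this set, with $\WFh(A_1)\cap\Lambda=\emptyset$.
By Lemma~\ref{l:packet}(3) and Lemma~\ref{l:vasy}(2),\,(3),
\[
\langle Jv,e_\beta\rangle=\langle A_1Jv,e_\beta\rangle+\mathcal O(h^\infty)=\mathcal O(h^\infty).
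\]
This proves part~(2).\qed

\subsection{Proof of Lemma~\ref{l:main}(3)}

Fix $z_0\in\Omega$ and put $\mathcal F=1-\mathcal M-\mathcal E$. We may assume that
$\det\mathcal F$ has a finite order of vanishing $k$ at $z_0$. Let $\mathscr O$ be the ring of
holomorphic germs at $z_0$. The Smith normal form of $\mathcal F$ over $\mathscr O$ shows that
the vector space
\[
\mathscr V=(\mathcal F^{-1}\mathscr O^I)/\mathscr O^I\simeq\mathscr O^I/\mathcal F\mathscr O^I
\]
has dimension $k$. For every $u_0\in C_0^\infty(M)$, the germ $v(z)=GR(z)u_0$ defines an
element of $\mathscr V$, by~\eqref{e:equation}. By~\eqref{e:recover},
\[
\oint_{z_0}R(z)u_0\,dz=\oint_{z_0}J(z)v(z)\,dz,
\]
and the right side is a linear function of the class of $v$ in $\mathscr V$. The finite rank
operator $\oint_{z_0}R(z)\,dz$ therefore has rank at most $k$ on $C_0^\infty(M)$, and by density
on $L^2_{\comp}(M)$. That is, $m_h(hz_0)\leq k$.\qed

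%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
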